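# Two rules suffice: a short proof for generalized weighted path orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito and Hirokawa proved that the generalized weighted path order (GWPO) with a partial status yields a reduction pair. We give a simpler, self-contained proof at full strength. The five clauses of the definition collapse to two rules, for every partial status, and showing this needs no induction on terms. Transitivity and compatibility then take three short cases, and well-foundedness takes one extremal argument. The same two rules give their theorems that monotonic GWPOs are reduction orders and coincide with monotonic semantic path orders.

## 1. The theorem

We use the definitions of [1]. Terms are built over a signature of bounded arity, and |t| is the size of t. A relation is *stable* if it is closed under substitutions.

An *order pair* (⊒, ⊐) consists of a preorder and a strict order that are *compatible*: each of x ⊒ y ⊐ z and x ⊐ y ⊒ z implies x ⊐ z. It is *well-founded* if ⊐ is. A *reduction pair* is a stable well-founded order pair on terms whose preorder is closed under contexts.

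A *reduction triple* (≳, ⊒, ⊐) consists of a stable preorder ≳ closed under contexts and a stable well-founded order pair (⊒, ⊐). They must satisfy *harmony*: s ≳ t implies f(…,s,…) ⊒ f(…,t,…).

A *partial status* π assigns to each symbol f an increasing list π(f) of argument positions. We call the arguments at these positions the *children* of a term t = f(…), and write ch(t) for their list. Variables have no children. The status is *total* if all arguments are children. An order pair is *π-simple* if t ⊒ t′ or t ⊐ t′ whenever t′ is a child of t.

For a pair of relations (≥, >) and lists a and b, we write a ≥ˡᵉˣ b if

- b is empty, or
- both lists are nonempty and a₁ > b₁, or
- both are nonempty, a₁ ≥ b₁, and the tails are related by ≥ˡᵉˣ.

For >ˡᵉˣ, the first case also requires a to be nonempty, and the last case uses >ˡᵉˣ. We allow different positions to be compared by different pairs.

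**Definition (GWPO).** Let A = (⊒_A, ⊐_A) and B = (⊒_B, ⊐_B) be order pairs on terms. By recursion on |s| + |t|, we have s ≥ t if and only if one of the following holds.

- **1.** s ⊐_A t.
- **2.** s ⊒_A t, and one of the following holds.
  - **a.** s′ ≥ t for some child s′ of s.
  - **b.** Neither s nor t is a variable, s > t′ for every child t′ of t, and either (i) s ⊐_B t, or (ii) s ⊒_B t and ch(s) ≥ˡᵉˣ ch(t).
  - **c.** s and t are the same variable.

The relation s > t is defined in the same way, with 2c omitted and >ˡᵉˣ in place of ≥ˡᵉˣ.

**Theorem 1** (the main theorem of [1], §4.2). *Let (≳_A, ⊒_A, ⊐_A) and (≳_B, ⊒_B, ⊐_B) be reduction triples, with A π-simple. Let ≥_M be the intersection of ≳_A, ≳_B and ≥. Then (≥_M, >) is a reduction pair.*

## 2. Previous work and what is new

For the weighted path order, where A comes from an algebra and B from a precedence, the theorem is due to Yamada, Kusakari and Sakabe [3]. See also [4] and the formalization [5]. The general theorem was announced in [2].

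The simplest earlier proof I know is in the appendix of [1], and follows [3, 4]. It works with the five clauses 1, 2a, 2b(i), 2b(ii) and 2c, and consists of seven lemmas. Five of them are only sketched, with details deferred to Saito's thesis, which I have not consulted.

For total status, [1] also identifies the GWPO with a semantic path order (SPO), extending [6] and an observation of Geser [7]. It shows by an example that this identification fails for partial statuses, so the identification plays no part in its proof of Theorem 1.

**The new step** is Lemma 2 below. The failure is caused only by variables. If variables are compared by the same rule as all other terms, the GWPO has an exact two-rule description for *every* partial status. The classical arguments for the lexicographic path order then apply, with no extra cases for weights or variables.

| Task | Proof in [1] | Proof here |
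|---|---|---|
| Transitivity and compatibility | Simultaneous induction over the five-clause definition | Three cases |
| Well-foundedness | Induction over a fourfold lexicographic product, with four appeals to the hypothesis; a substitution argument for variables; a second induction | One extremal argument, without stability |
| Reflexivity and contexts | Simultaneous induction with the subterm property, then a further lemma | Two uses of one observation |
| GWPO = SPO | Two inductive inclusions, repeated for reduction pairs | The two recursions coincide |

As a byproduct, the identification with the SPO holds on ground terms for every partial status (Theorem 3(i)).

**Credit.** The two uses of simplicity in Lemma 2 also occur inside the inductive proofs of [1, §3.3]. Treating variables like constants, and writing the SPO comparison as one lexicographic tuple, are familiar devices. Steps 2 and 3 are the classical arguments for path orders [8]. Step 3 has the form used in the proof of Powell's abstract termination principle [9], which builds on [10]. The use of harmony is from [11]. None of these results is assumed below.

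## 3. Conventions

Replacing ⊒_A by ⊒_A ∪ ⊐_A, and likewise for B, preserves all hypotheses. It does not change the GWPO, because clauses 1 and 2b(i) already accept the added pairs. So assume that ⊐_A ⊆ ⊒_A and ⊐_B ⊆ ⊒_B. Simplicity now says that t ⊒_A t′ for every child t′ of t.

Since >ˡᵉˣ ⊆ ≥ˡᵉˣ for any pair of relations, inspection of the definition gives

s > t ⟹ s ≥ t ⟹ s ⊒_A t.

Consider any pair (≥, >) whose strict relation is contained in its weak one. A triple (x, y, z) obeys the *chain law* if

x ≥ y ≥ z implies x ≥ z, and implies x > z when at least one of the two steps is strict.

The chain law for all triples says exactly that the two relations are transitive and compatible.

We need three textbook facts about lists whose positions are compared by such pairs.

- **(L1)** If (aₖ, bₖ, cₖ) obeys the chain law at every position k common to the lists a, b, c, then so does (a, b, c).
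- **(L2)** If the pair at each position obeys the chain law and has a well-founded strict relation, then >ˡᵉˣ is well-founded on lists of bounded length.
- **(L3)** If a and b have equal length and aₖ ≥ bₖ for all k, then a ≥ˡᵉˣ b. If also aₖ > bₖ for some k, then a >ˡᵉˣ b.

*Proof.* Each is an induction on length, and (L3) is immediate.

For (L1), let a ≥ˡᵉˣ b ≥ˡᵉˣ c. If c is empty, it suffices to note that a strict step forces a to be nonempty. Otherwise a₁ ≥ b₁ ≥ c₁. If one of these steps is strict, then a₁ > c₁. If neither is, both comparisons pass to the tails.

For (L2), the lists in an infinite descending chain are nonempty. Their first entries descend weakly, and hence strictly only finitely often. From then on the tails form an infinite descending chain. ∎

## 4. Proof of Theorem 1

### Step 1. Two rules

Let B° agree with B on non-variable terms, and let its only comparisons involving a variable be the weak comparisons of each variable with itself. Then B° is an order pair, and it is well-founded if B is.

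The *key* of a term t with children t₁, …, tₙ is the list

(t, t, t₁, …, tₙ).

Compare keys lexicographically, using A in the first position, B° in the second, and (≥, >) in the others. Write s ⪰ t and s ≻ t for the weak and strict comparisons of the keys of s and t.

**Lemma 2.** *Let A and B be order pairs, with A π-simple. For all terms s and t, including variables, s ≥ t holds if and only if*

- **(C)** *s′ ≥ t for some child s′ of s, or*
- **(K)** *s ⪰ t, and s > t′ for every child t′ of t.*

*The same equivalence holds for s > t, with ≻ in place of ⪰.*

*Proof.* If s′ ≥ t for a child s′ of s, then s ⊒_A s′ ⊒_A t. So the test s ⊒_A t is redundant in clause 2a, and that clause is (C).

If s ⊐_A t, then s ⊐_A t ⊒_A t′, and hence s > t′, for every child t′ of t. So the requirement "s > t′ for every child t′ of t" of clause 2b can be added to clause 1 without effect. It holds vacuously in clause 2c.

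Factor out this common requirement. What remains of clauses 1, 2b and 2c is the unfolding of s ⪰ t:

s ⊐_A t, or s ⊒_A t and [ s ⊐_B° t, or s ⊒_B° t and ch(s) ≥ˡᵉˣ ch(t) ].

Likewise, what remains of the strict clauses 1 and 2b is s ≻ t. ∎

### Step 2. Transitivity and compatibility

We prove the chain law for (s, t, u) by induction on |s| + |t| + |u|. Let s ≥ t ≥ u. Apply Lemma 2 to both steps, in its strict form if the step is strict.

- *The first step is by (C).* Then s′ ≥ t ≥ u for a child s′ of s. By induction s′ ≥ u, so s > u by (C).
- *The first step is by (K), the second by (C).* Then s > t′ ≥ u for a child t′ of t. By induction s > u.
- *Both steps are by (K).* For each child u′ of u we have s ≥ t > u′, so s > u′ by induction. The chain law holds for A, for B°, and by induction for triples of children. So (L1) gives s ⪰ u, and s ≻ u if either step is strict. Now apply (K).

### Step 3. Well-foundedness

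Call a term *bad* if it starts an infinite >-chain, and *good* otherwise. By Step 2, if s ≥ t and t is bad, then s is bad. Call a bad term *critical* if all its children are good.

Suppose that bad terms exist. One of least size is critical. Since > is well-founded on good terms, (L2) shows that ≻ is well-founded on critical terms. Choose a ≻-minimal critical term s. Since s is bad, there is a bad t with s > t. Choose such a t of least size.

The comparison s > t is not by (C), since that would make a child of s bad. So it is by (K): we have s ≻ t, and s > t′ for every child t′ of t. These children are smaller than t, so they are good by the choice of t. Thus t is critical and s ≻ t, contradicting the choice of s.

Hence > is well-founded, and in particular irreflexive.

### Step 4. Reflexivity, contexts and substitutions

We use one observation.

> **(∗)** Let s = f(s₁,…,sₙ) and t = f(t₁,…,tₙ) satisfy s ⊒_A t, s ⊒_B t, and sᵢ ≥ tᵢ for all i. Then s ≥ t. If also sᵢ > tᵢ for some i in π(f), then s > t.

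Indeed, (C) gives s > tᵢ for every i in π(f), and (L3) compares the keys, so (K) applies.

*Reflexivity.* Clause 2c and (∗) give t ≥ t by induction on t.

*Contexts.* Let s ≥_M t. By harmony and reflexivity, (∗) applies to f(…,s,…) and f(…,t,…). As ≳_A and ≳_B are closed under contexts, f(…,s,…) ≥_M f(…,t,…). Iterating covers all contexts.

*Substitutions.* Apply a substitution to every term in a derivation of s ≥ t or s > t from the definition. Each use of 1, 2a or 2b remains valid, because A and B are stable. Each use of 2c becomes an instance of reflexivity. So ≥ and > are stable.

Thus ≥_M is an intersection of three stable preorders and is closed under contexts, while > is a stable well-founded order. They are compatible by Step 2, since ≥_M is contained in ≥. This proves Theorem 1. ∎

## 5. Semantic path orders and reduction orders

The theorem that gives [1] its title follows from the same lemma.

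Let AB be the lexicographic combination of A and B. It compares s and t by comparing the lists (s, s) and (t, t), using A in the first position and B in the second.

The *SPO of AB* is defined as follows. We have s >_S t if and only if

- s′ ≥_S t for some child s′ of s, or
- neither term is a variable, s >_S t′ for every child t′ of t, and either s ⊐_AB t, or s ⊒_AB t and ch(s) >_Sˡᵉˣ ch(t).

The relation ≥_S is defined likewise, using ≥_Sˡᵉˣ and adding x ≥_S x for variables x. The replacement made at the start of Section 3 does not change these relations.

Besides these *pair versions*, [1] considers *order versions* of the GWPO and the SPO. There π is total, the strict clauses are unchanged, and the weak relation is the reflexive closure of the strict one. The strict form of Lemma 2 also holds in the order version, since the only property of ≥ that its proof uses is ≥ ⊆ ⊒_A.

**Theorem 3.** *Let A and B be order pairs, with A π-simple. In either version, the GWPO coincides with the SPO of AB*

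- *(i) on ground terms;*
- *(ii) on all terms, if π is total and ⊐_A is stable* ([1, §§3.3 and 4.3]).

*Proof.* For non-variable s and t, rules (C) and (K) are the defining clauses of the SPO. A recursion on |s| + |t| has only one solution, which proves (i).

For (ii), it remains to show that when s or t is a variable, (K) adds nothing to (C) except x ≥ x. Any other such instance of (K) has s ⊐_A t. Let x be a variable among s and t, and let u be the other term. Then x occurs in u, since otherwise substituting u for x would give u ⊐_A u.

As π is total, simplicity gives u ⊒_A x, which excludes x ⊐_A u. So t = x is a proper subterm of s. Hence s > t already follows from x ≥ x by repeated use of (C). ∎

**Theorem 4** ([1, §§3.2 and 4.4]). *Under the hypotheses of Theorem 1, let π be total. In either version, the intersection >_M of ≳_A, ≳_B and > is a reduction order, that is, a stable well-founded order closed under contexts.*

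*Proof.* In the pair version, Steps 2–4 show that >_M is a stable well-founded order. Harmony and the strict half of (∗) give closure under contexts.

In the order version, every weak comparison is strict or an equality. In Step 2, a triple with an equality step needs no proof. The other triples have two strict steps, and their treatment uses only the strict form of Lemma 2. Step 3 and the strict half of (∗) also use only that form. Reflexivity holds by definition, and substitutions preserve equalities. So the same proof applies. ∎

Finally, (≳_A ∩ ≳_B, ⊒_AB, ⊐_AB) is a reduction triple. The order properties and harmony follow from (L1)–(L3), and stability holds componentwise. By Theorem 3(ii), >_M is the *monotonic SPO* of this triple, namely the intersection of ≳_A ∩ ≳_B with >_S.

Conversely, take ≳_A and ⊒_A to be universal and ⊐_A to be empty. Then >_M is the monotonic SPO of the arbitrary triple B. So the two classes of reduction orders coincide.
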